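\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Exact hypercube statistics for large powers of two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\lambda(d,s)$ be the largest possible probability, in the limit of large $n$, that a random $d$-dimensional subcube of $Q_n$ meets a given set of vertices in exactly $s$ points. We prove that for every sufficiently large $k$,
$$\lim_{d\to\infty}\lambda(d,2^k)=\prod_{i>k}(1-2^{-i}).$$
Thus the linear codes used by Alon, Axenovich and Goldwasser for their lower bound are asymptotically optimal. More generally, $\limsup_{d\to\infty}\lambda(d,s)\le\prod_{i\ge1}(1-2^{-i}/s)$ for every sufficiently large $s$. Both statements follow from a bound for subcubes of an arbitrary codimension, which holds in every dimension and is attained by repeated simplex codes. Small values of $s$, including $s=1$, remain open.
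\end{abstract}

\section{Introduction}

We identify the vertex set of the hypercube $Q_n$ with $\{0,1\}^n$ and call a subcube of dimension $d$ a \emph{$d$-cube}. Given $A\subseteq\{0,1\}^n$, write $\lambda(n,d,s,A)$ for the probability that a uniformly random $d$-cube meets $A$ in exactly $s$ vertices, and $\lambda(n,d,s)$ for its maximum over $A$. By averaging, this maximum does not increase with $n$. Its limit is denoted by $\lambda(d,s)$.

These quantities were introduced by Alon, Axenovich and Goldwasser \cite{AAG}, following work on inducibility in the hypercube \cite{GH} and on edge statistics in graphs \cite{AHKT,KST,FS}. They proved that $\lambda(d,s)=1$ precisely when $s\in\{0,2^{d-1},2^d\}$, and that
\begin{equation}\label{oldub}
\lambda(d,s)\le\Big(1-\frac1{4s-1}\Big)\Big(1+\frac1{d+1}\Big)\qquad\text{for }1<s<2^{d-1}.
\end{equation}
Using random linear codes, they also showed that
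\begin{equation}\label{oldlb}
\lambda(d,2^k)\ge c(d,k)=\prod_{i=k+1}^{d}(1-2^{-i})\qquad\text{for }1\le k<d.
\end{equation}
They left open the problem of finding tight bounds in the nontrivial cases.

Bodn\'ar and Pikhurko \cite{BP} have since determined $\lambda(3,2)$, $\lambda(4,2)$ and $\lambda(4,4)$ by flag algebras. Xu \cite{X} introduced the analogue $\lambda^*(d,s)$, in which all affine $d$-flats of $\F_2^n$ replace the $d$-cubes, and observed that $\lambda^*(d,s)\le\lambda(d,s)$. Chao, Xu and Zakharov \cite{CXZ} determined $\lambda^*(d,1)$, and proved that
$$\lambda^*(d,j2^k)=1-(1-2^{k-d})2^{-k}+O(2^{-3k/2})$$
for odd $j$ and large $k$. Their upper bounds use the affine symmetry and do not apply to subcubes. To our knowledge, the limit of $\lambda(d,s)$ as $d\to\infty$ has not been determined for any $s\ge1$. We determine it for all large powers of two.

\begin{theorem}\label{limit}
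There is an absolute constant $s_0$ such that for all $s\ge s_0$ and all $d$ with $2^d\ge s$,
$$\lambda(d,s)\le\prod_{i=1}^{\infty}\Big(1-\frac1{2^is}\Big)+O\Big(\frac{\log^2d}{d}\Big),$$
where the implied constant is absolute. If $2^k\ge s_0$, then
$$\lim_{d\to\infty}\lambda(d,2^k)=\prod_{i=k+1}^{\infty}(1-2^{-i}).$$
\end{theorem}

The bound \eqref{oldub} comes from a Tur\'an-type analysis of subcubes of codimension two. We obtain Theorem \ref{limit} from a sharp bound for every codimension. For $m\ge1$ put
$$N_m=2^ms,\qquad p_m=p_m(s)=\prod_{i=1}^{m-1}\frac{N_m-2^i}{N_m-1},$$
and write $(n)_m=n(n-1)\cdots(n-m+1)$.

\begin{theorem}\label{codim}
If $s\ge s_0$ and $n\ge m\ge1$, then
$$\lambda(n,n-m,s)\le\frac{n^m}{(n)_m}\,p_m(s).$$
Equality holds whenever $s$ is a power of two and $2^ms-1$ divides $n$.
\end{theorem}

The constant $s_0$ does not depend on $m$, and this is what allows us to pass to the limit. For $m=2$ we have $p_2=1-1/(4s-1)$, the first factor in \eqref{oldub}.

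\medskip\noindent{\bf Remark.}
The lower bound \eqref{oldlb} also holds for $\lambda^*$, see \cite{X}. Hence $\lambda^*(d,2^k)$ has the same limit as $\lambda(d,2^k)$ when $2^k\ge s_0$.

\medskip
When $A$ is a linear code, the problem asks for the probability that random elements of a binary matroid are independent. For bases, this probability is maximised by the projective geometry, as shown by Alon \cite{A} and by van der Pol, Walsh and Wigal \cite{PWW}. Our induction on $m$ is in the spirit of such Lagrangian arguments. We condition on one fixed coordinate and gain from the event that a later fixed coordinate repeats it.

For a general set, two coordinates may agree only partially, and a subcube may have the right number of points even though its parallel neighbours do not. To handle this we prove a stronger inequality, in which such irregular behaviour is \emph{rewarded}. A small part of the reward is given up at each step, and it pays for all the error terms.

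Section \ref{sec:main} states this inequality and derives Theorems \ref{limit} and \ref{codim} from it. Section \ref{sec:ind} proves it, and Section \ref{sec:conc} discusses what remains open. We assume throughout Sections \ref{sec:main} and \ref{sec:ind} that $s$ exceeds a suitable absolute constant, which we do not try to optimise.

\section{Proofs of the main results}\label{sec:main}

The definition of $p_m$ gives $p_1=1$ and
$$p_m=\Big(1-\frac1{N_m}\Big)^{-(m-1)}\prod_{i=1}^{m-1}\Big(1-\frac1{2^is}\Big).$$
Therefore $p_m$ tends to $p_\infty=\prod_{i\ge1}(1-2^{-i}/s)$, and
\begin{equation}\label{rec}
p_m=p_{m-1}\Big(1-\frac1{N_m-1}\Big)^{m-1}.
\end{equation}
It follows that $0\le p_{m-1}-p_m\le m/N_m$. Summing, we get
\begin{equation}\label{tail}
p_L-p_m\le\frac{L+2}{2^Ls}\quad\text{for }1\le L\le m\le\infty,\qquad\text{and}\qquad p_m\ge1-\frac2s.
\end{equation}

A \emph{system} is a finite set $A$ together with a probability distribution $\nu$ on the functions $A\to\{-1,1\}$, which we call \emph{columns}. The \emph{experiment of depth $m$} draws independent columns $u_1,\dots,u_m$ from $\nu$ and an independent uniform vector $y\in\{-1,1\}^m$. For $I\subseteq[m]$, the columns indexed by $I$ split $A$ into $2^{|I|}$ possibly empty \emph{$I$-cells}, one for each choice of signs. Let
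$$X_I=|\{x\in A: u_i(x)=y_i\text{ for all }i\in I\}|$$
be the size of the $I$-cell selected by $y$, and put $X=X_{[m]}$ and $X'=X_{[m-1]}$. An $[m]$-cell is \emph{good} if it has exactly $s$ points.

Let $\psi(x)$ be the distance from $x/s$ to the nearest even integer. Then $0\le\psi\le1$, and
$$\psi(s)=1,\qquad\psi(2s)=0,\qquad\psi(x\pm x')\le\psi(x)+\psi(x'),\qquad\psi(x)\le|x|/s.$$
Define
$$F=\one_{\{X=s\}},\qquad R=\psi(X)-F+\psi(X'),\qquad p=\E F,\qquad\sigma=\E R.$$
We have $0\le R\le2$. The variable $R$ measures irregularity. It vanishes identically for a linear code with $N_m$ words, since there $X'$ is a multiple of $2s$, and $X$ is either $s$ or a multiple of $2s$.

\begin{theorem}\label{system}
Let $s\ge s_0$, $m\ge1$ and $\kappa_m=\frac1{40}\big(1+\frac1m\big)$. For every system, the experiment of depth $m$ satisfies
$$p+\kappa_m\sigma\le p_m.$$
\end{theorem}

\begin{proof}[Proof of Theorem \ref{codim}]
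Given $A\subseteq\{0,1\}^n$, let a random column be $x\mapsto(-1)^{x_j}$, with $j$ uniform in $[n]$. The $m$ chosen indices are distinct with probability $(n)_m/n^m$. Conditioned on this, the selected cell is the intersection of $A$ with a uniformly random $(n-m)$-cube. By Theorem \ref{system},
$$\frac{(n)_m}{n^m}\,\lambda(n,n-m,s,A)\le p\le p_m.$$

Now let $N_m=2^r$, and suppose that $2^r-1$ divides $n$. Let $v_1,\dots,v_n$ list every nonzero vector of $\F_2^r$ equally often, and take
$$A=\{(z\cdot v_1,\dots,z\cdot v_n):z\in\F_2^r\}.$$
With probability $p_m$, the vectors corresponding to $m$ independent uniform indices are linearly independent. In that case the indices are distinct and all cells have $2^{r-m}=s$ points. So the bound is attained.
\end{proof}

\begin{proof}[Proof of Theorem \ref{limit}]
Take $m=\lceil2\log_2d\rceil$. By monotonicity in $n$, Theorem \ref{codim} and \eqref{tail},
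$$\lambda(d,s)\le\lambda(d+m,d,s)\le\big(1+O(m^2/d)\big)\,p_m\le p_\infty+O\Big(\frac{\log^2d}{d}\Big).$$
For $s=2^k$, the lower bound \eqref{oldlb} is at least $p_\infty$.
\end{proof}

\section{The inequality for systems}\label{sec:ind}

Fix the columns of an experiment of depth $m$. Let $\varphi$ be the fraction of $[m]$-cells that are good. Let $\partial$ be the probability, over $y$ and a uniform $i\in[m]$, that $y$ selects a good cell but no longer does so after $y_i$ is reversed. Both $\varphi$ and $\partial$ are functions of the columns, and $\E\varphi=p$.

\begin{lemma}\label{basic}
For every system and every $m\ge1$ the following hold.
\begin{enumerate}
\item[(i)] If $0\le\kappa\le1/20$, then $\E_y(F+\kappa R)\le1-0.85(1-\varphi)$ for any fixed columns.
\item[(ii)] We have $\varphi(1-\varphi)\le m\partial/2$ and $\E\partial\le\sigma$.
\item[(iii)] If $|A|\le(1-\delta)N_m$, then $p\delta\le m\sigma/2$. If $|A|\ne N_m$, then $p2^{-m}\le m\sigma/2$.
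\end{enumerate}
\end{lemma}

\begin{proof}
The term $\psi(X)-F$ vanishes on good cells. The term $\psi(X')$ vanishes when both halves of the selected $[m-1]$-cell are good. Both terms are at most $1$, so $\E_yR\le3(1-\varphi)$. This gives (i).

The first inequality in (ii) is the Poincar\'e inequality on the discrete cube, see \cite{O}. It states that a $0/1$-valued function $f$ on $\{-1,1\}^m$ has variance at most $\frac14\sum_i\Prob(f(y)\ne f(y^i))$, where $y^i$ is $y$ with the $i$th sign reversed. For the second inequality, let $X^*$ and $R^*$ be the values of $X$ and $R$ after reversing $y_m$. By symmetry of the columns, $\E\partial=\Prob(X=s,\ X^*\ne s)$. On this event $X'=s+X^*$, and so
$$R^*=\psi(X^*)+\psi(s+X^*)\ge\psi(s)=1.$$
Since $\E R^*=\sigma$, we get (ii).

The two assumptions in (iii) imply that $\varphi\le1-\delta$ and $\varphi\le1-2^{-m}$, respectively, for all columns. Now apply (ii).
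\end{proof}

We prove Theorem \ref{system} by induction on $m$. The case $m=1$ follows from Lemma \ref{basic}(i). For the rest of the section, fix $m\ge2$ and assume the theorem for all smaller depths. Put
$$N=N_m,\qquad g=\frac1{N-1},\qquad\beta=s^{-1/5}m^{-5},\qquad\kappa=\kappa_{m-1},\qquad\Phi=F+\kappa R.$$
Note that $0\le\Phi\le1.05$. Since $\kappa-\kappa_m\ge1/(40m^2)$, it suffices to prove that
\begin{equation}\label{goal}
\E\Phi\le p_m+\frac{\sigma}{40m^2}.
\end{equation}
Because $m^{21}2^{-m}$ is bounded and $s$ is large, we have
\begin{equation}\label{gsmall}
40mg\le\beta^4.
\end{equation}

We use the induction hypothesis in the following way. Condition on the first $m-L$ columns and signs, where $1\le L<m$. What remains is an experiment of depth $L$ on the selected cell, with the same variables $F$ and $R$.

On a set of size $N$ we use the inner product $\ip{f}{f'}=\frac1N\sum_xf(x)f'(x)$. For columns $u,v$ on such a set, put
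$$a(u)=\ip{u}{\one},\qquad t(u,v)=\max\{|\ip{v}{\one}|,\,|\ip{u}{v}|\}.$$
Thus $t(u,v)$ measures how close $v$ is to being constant or to repeating $\pm u$. Write $\sigma(u)=\E(R\mid u_1=u)$. The first lemma says that such a column $v$ costs a factor of at least $1-t(u,v)^2$.

\begin{lemma}\label{pair}
Suppose that $|A|=N$. Let $2\le i\le m$, let $u,v$ be columns, and put $t=t(u,v)$. If $u_1=u$ and $u_i=v$, then $\varphi\le1-t/2$. If moreover $t\ge\beta$, then
\begin{equation}\label{pairbound}
\E(\Phi\mid u_1=u,\ u_i=v)\le p_{m-1}(1-t^2)(1-\beta^2/10)+\sigma(u).
\end{equation}
\end{lemma}

\begin{proof}
One of the functions $\pm v,\pm uv$ has mean $-t$. Let $H$ be the set on which it equals $1$, so that $|H|=(1-t)N/2$. Whenever $1,i\in I$, half of the $I$-cells form a partition of $H$. At most $(1-t)2^{m-1}$ good cells fit in $H$, and hence $\varphi\le1-t/2$.

Let $V$ be the left side of \eqref{pairbound}. All expectations below are conditional on $u_1=u$ and $u_i=v$. Note that
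$$\Phi=(1-\kappa)F+\kappa\psi(X)+\kappa\psi(X').$$
If $i=m$, then $X'$ does not depend on $v$, and the last term has expectation at most $\kappa\sigma(u)$.

\medskip\noindent Case 1. $t\ge1/4$.

Let $I$ contain $1$ and $i$. The selected $(I\setminus\{i\})$-cell has size $Y=X_{I\setminus\{i\}}$. Let $M$ be the number of its points that lie in $H$, so that $\E M=(1-t)2^{m-|I|}s$. The column $v$ splits this cell into parts of sizes $M$ and $Y-M$. Averaging over $y_i$ gives
$$\E\psi(X_I)=\tfrac12\E\big(\psi(M)+\psi(Y-M)\big)\le\tfrac12\E\psi(Y)+(1-t)2^{m-|I|}.$$
For $I=[m]$, the variable $Y$ has the law of $X'$ conditioned only on $u_1=u$. Thus $\E\psi(Y)\le\sigma(u)$. For $I=[m-1]$ and $i<m$, the variable $Y$ is a sum of two variables with that law, and $\E\psi(Y)\le2\sigma(u)$. Since $\Phi\le\psi(X)+\kappa\psi(X')$, we obtain, for every $i$,
$$V\le1.1(1-t)+\sigma(u).$$
This implies \eqref{pairbound}, because $p_{m-1}(1+t)(1-\beta^2/10)\ge1.1$.

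\medskip\noindent Case 2. $100/s\le t<1/4$.

Lemma \ref{basic}(i) and $\varphi\le1-t/2$ give $V\le1-0.425t$. By \eqref{tail} and $\beta\le t$, the right side of \eqref{pairbound} is at least $1-2/s-1.1t^2\ge1-0.3t$.

\medskip\noindent Case 3. $t<100/s$.

Since $t\ge\beta$, we have $m^5>s^{4/5}/100$, so $m$ is large. The integer $L=\lceil2\log_2(1/t)\rceil$ is $O(\log m)$, and in particular $L\le m-2$.

Suppose first that $i=2$. Condition on the first $m-L$ columns and signs. Let $W$ be the selected cell, and let $p_W,\sigma_W$ be the parameters of the experiment of depth $L$ on $W$. Put $\delta_W=\max\{0,\,1-|W|/N_L\}$. The cells that partition $H$ have average size $(1-t)N_L$, so $\E\delta_W\ge t/2$. We claim that
$$p_W+\kappa\sigma_W\le p_L-\frac{\delta_W}{80L^3}.$$
If $p_W<1/2$, this follows from Lemma \ref{basic}(i). Otherwise $\sigma_W\ge\delta_W/L$ by Lemma \ref{basic}(iii). The claim then follows from the induction hypothesis at depth $L$, since $\kappa_L-\kappa\ge1/(80L^2)$.

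Averaging over $W$ and using \eqref{tail}, we get
$$V\le p_{m-1}+(L+2)t^2-\frac{t}{160L^3}\le p_{m-1}-2t^2.$$
The last step holds because $t$ is small and $L=O(\log(1/t))$. This bound is at most $p_{m-1}(1-t^2)(1-\beta^2/10)$.

By symmetry the same bound holds for all $i<m$. For $i=m$, the expectation of $(1-\kappa)F+\kappa\psi(X)$ is the same as for $i=2$, and the remaining term contributes at most $\sigma(u)$.
\end{proof}

The set $A$ need not have size $N$. It may, for instance, contain a huge cluster of points which spoils only a few cells. The next lemma shows that a counterexample agrees, on almost all cells, with a set of the right size.

\begin{lemma}\label{core}
Suppose that a system on $A$ violates \eqref{goal}. Then there are a set $K$ of size $N$, an extension of the columns to $A\cup K$, and numbers $0\le\zeta\le\xi\le1/10$ satisfying
\begin{equation}\label{errors}
\frac{mg\xi}{\beta^2}+m\zeta^2\le\frac{\sigma}{10^4m^2},
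\end{equation}
with the following property. For each $2\le i\le m$ there is a set $I\subseteq[m-1]\setminus\{1,i\}$ such that, with probability at least $1-\xi$, at most a $\zeta$ fraction of the $I$-cells of $A\cup K$ meet $A\triangle K$.
\end{lemma}

\begin{proof}
If $|A|=N$, take $K=A$, $\xi=\zeta=0$ and $I=\emptyset$. Assume that $|A|\ne N$.

Since $\E\Phi>p_m$, Lemma \ref{basic}(i) gives $p\ge1/2$, and then Lemma \ref{basic}(iii) gives $\sigma\ge2^{-m}/m$. On the other hand, conditioning on the first column and sign gives $\E\Phi\le p_{m-1}\le p_m+m/N$. As \eqref{goal} fails,
\begin{equation}\label{sigmarange}
\frac{2^{-m}}{m}\le\sigma<\frac{40m^3}{2^ms}.
\end{equation}
In particular $s<40m^4$, so $m$ is large. Put
$$L=\lfloor m/20\rfloor,\qquad\xi=2^{-m/50},\qquad\zeta=2^{-0.7m}.$$
Then \eqref{errors} follows from \eqref{sigmarange}, since $g\le2^{-m}$ and $\beta^{-2}\le m^{12}$.

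Call a tuple $O=(u_1,\dots,u_{m-L})$ \emph{regular} if
$$\E(\varphi\mid O)\ge3/4\qquad\text{and}\qquad\E(\partial\mid O)\le2^L\sigma.$$
By induction $\E(\varphi\mid O)\le p_L$ for every $O$, while $\E\varphi=p>p_m-\sigma$. By Markov's inequality, \eqref{tail} and \eqref{sigmarange}, the probability that $O$ is not regular is at most
$$\frac{p_L-p_m+\sigma}{p_L-3/4}+2^{-L}\le2^{-2L/3}.$$

Let $O$ be regular. By Lemma \ref{basic}(ii), $\E(\varphi(1-\varphi)\mid O)\le m2^L\sigma/2$. Hence some choice of the last $L$ columns has $1-\varphi\le m2^L\sigma$. For this choice, at most $40m^42^L\le2^{2L}$ of the $[m]$-cells are not good. Call a cell of $O$ \emph{full} if it has exactly $N_L$ points. It follows that all but at most $2^{2L}$ of the $2^{m-L}$ cells of $O$ are full. The union $K(O)$ of the full cells satisfies
$$N-2^{3L}s\le|K(O)|\le N.$$

Suppose that two regular tuples $O,O'$ differ in at most $L$ positions. A cell of $O$ then meets at most $2^L$ cells of $O'$. Every point of $K(O')\setminus K(O)$ lies in a cell of $O$ that is not full and in a cell of $O'$ that is full. Therefore
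\begin{equation}\label{step}
|K(O')\setminus K(O)|\le2^{2L}\cdot2^L\cdot N_L=2^{4L}s.
\end{equation}

Now take $O$ and $O'$ independently at random. Transform $O$ into $O'$ in at most $20$ steps, each replacing the columns in a fixed block of at most $L$ positions. Every tuple along the way consists of independent samples from $\nu$. So all these tuples are regular with probability at least $1-21\cdot2^{-2L/3}\ge1-\xi$. Fix a regular $O$ for which this happens with probability at least $1-\xi$ over $O'$. Obtain $K$ by adding $N-|K(O)|$ new points to $K(O)$, and let all columns equal $1$ on the new points.

Suppose that all the tuples along the way are regular. A point of $A\triangle K$ lies in a cell of $O'$ that is not full, or lies in $K(O')\setminus K(O)$, or is new. By \eqref{step}, the number of cells of $O'$ that meet $A\triangle K$ is at most
$$2^{2L}+20\cdot2^{4L}s+2^{3L}s\le2^{5L}\le\zeta2^{m-L}.$$
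Thus any $I\subseteq[m-1]\setminus\{1,i\}$ of size $m-L$ has the required property.
\end{proof}

\begin{proof}[Proof of Theorem \ref{system}]
Suppose that a system on $A$ violates \eqref{goal}, and take $K,\xi,\zeta$ from Lemma \ref{core}. From now on $a(u)$ and $t(u,v)$ are computed on $K$. The variables $F,R,\Phi,\varphi,\partial$ refer to $A$. We write $p(u)$ and $\partial(u)$ for the expectations of $F$ and $\partial$ given $u_1=u$, and $p(u,v)$ and $\partial(u,v)$ for their expectations given $u_1=u$, $u_2=v$. All columns considered lie in the support of $\nu$.

\medskip\noindent{\it Step 1. Small correlations force irregularity.}

The columns indexed by the set $I$ of Lemma \ref{core} are independent of $u_1$ and $u_i$. Hence, given $u_1=u$ and $u_2=v$, Lemmas \ref{pair} and \ref{core} show that $1-\varphi\ge t(u,v)/2-\zeta$ on an event of probability at least $0.9$. If $p(u,v)\ge0.9$, this event contributes at least $0.8$ to the expectation of $\varphi$. Lemma \ref{basic}(ii) then gives
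\begin{equation}\label{tsmall}
t(u,v)\le2\zeta+2m\partial(u,v)\qquad\text{if }p(u,v)\ge0.9.
\end{equation}
The same argument, applied to the smaller level set of $u$ on $K$, gives
\begin{equation}\label{asmall}
|a(u)|\le2\zeta+2m\partial(u)\qquad\text{if }p(u)\ge0.9.
\end{equation}

Define
$$\theta(u,v)=\begin{cases}t(u,v)&\text{if }t(u,v)\ge\beta,\\ \beta&\text{if }t(u,v)<\beta\text{ and }p(u,v)<0.9,\\ 0&\text{otherwise.}\end{cases}$$
If $\theta(u,v)=0$, then $t(u,v)<\beta$, and by \eqref{tsmall} either $t(u,v)\le4\zeta$ or $t(u,v)\le4m\partial(u,v)$. So in all cases
\begin{equation}\label{thetalow}
\theta(u,v)^2\ge t(u,v)^2-16\zeta^2-4m\beta\,\partial(u,v).
\end{equation}

We also claim that if $\theta=\theta(u,v)>0$ and $2\le i\le m$, then
\begin{equation}\label{thetaloss}
\E(\Phi\mid u_1=u,\ u_i=v)\le p_{m-1}(1-\theta^2)(1-\beta^2/10)+\sigma(u)+7\xi.
\end{equation}
If $t(u,v)<\beta$, the left side is at most $0.915$ by Lemma \ref{basic}(i), which suffices. If $t(u,v)\ge\beta$, apply Lemma \ref{pair} to $K$. With conditional probability at least $1-2\xi$, both $X$ and $X'$ take the same values for $A$ as for $K$. Thus passing from $K$ to $A$ changes the left side by at most $3\xi$ and changes $\sigma(u)$ by at most $4\xi$. This proves \eqref{thetaloss}.

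\medskip\noindent{\it Step 2. Correlations cannot be avoided.}

For a column $u$, let $\tilde u=u-a(u)\one$, regarded as a function on $K$. The operator $Sf=\E_v\ip{f}{\tilde v}\tilde v$ is positive semidefinite and has rank at most $N-1$. Let $S^+$ be its pseudoinverse, and put $\tau(u)=\ip{\tilde u}{S^+\tilde u}$. Then
$$\E_u\tau(u)=\operatorname{tr}(S^+S)\le N-1.$$
The vector $\tilde u$ lies in the range of $S$, and $|\ip{\tilde u}{\tilde v}|\le(1+|a(u)|)\,t(u,v)$. By the Cauchy--Schwarz inequality,
$$(1-a(u)^2)^2=\ip{\tilde u}{\tilde u}^2\le\tau(u)\,\ip{\tilde u}{S\tilde u}\le\tau(u)(1+|a(u)|)^2\,\E_vt(u,v)^2.$$
Put $b_0(u)=\min\{1/\tau(u),4g\}$, where $1/0=\infty$. Then
\begin{equation}\label{rank}
\E_vt(u,v)^2\ge(1-|a(u)|)^2b_0(u)\ge b_0(u)-8g|a(u)|.
\end{equation}

We next show that
\begin{equation}\label{jensen}
\E_u(1-b_0(u))^{m-1}\le(1-g)^{m-1}.
\end{equation}
The function $x\mapsto1-(1-1/x)^{m-1}$ is convex and decreasing for $x\ge m$, and $1/(4g)\ge m$ by \eqref{gsmall}. Let $\ell$ be its tangent line at $x=N-1$. Then
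$$\ell(0)\le2(m-1)g\le1-(1-4g)^{m-1}.$$
Hence $1-(1-b_0(u))^{m-1}\ge\ell(\tau(u))$, whether $\tau(u)$ is above or below $1/(4g)$. Since $\E_u\ell(\tau(u))\ge\ell(N-1)=1-(1-g)^{m-1}$, we get \eqref{jensen}.

\medskip\noindent{\it Step 3. Conditioning on the first column.}

Fix $u_1=u$ with $p(u)\ge0.9$, and let $b=\min\{b_0(u),\E_v\theta(u,v)^2\}$. By \eqref{asmall}, \eqref{thetalow}, \eqref{rank} and $g\le\beta$,
\begin{equation}\label{bclose}
0\le b_0(u)-b\le16g\zeta+16\zeta^2+20m\beta\,\partial(u).
\end{equation}
Choose $q\in[0,1]$ with $q\,\E_v\theta(u,v)^2=b$. \emph{Mark} each index $i\ge2$ for which $\theta(u,u_i)>0$, independently with probability $q$. The indices $2,\dots,m$ are then marked independently, each with probability $\gamma=q\,\Prob_v(\theta(u,v)>0)$. Nonzero values of $\theta$ lie in $[\beta,1]$, so
$$b\le\gamma\le\frac{b}{\beta^2}\le\frac{4g}{\beta^2}.$$
By \eqref{gsmall}, $m\gamma\le\beta^2/10$.

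Conditioned on no index being marked, $u_2,\dots,u_m$ are independent samples from one modified distribution. The induction hypothesis applies to this distribution on each level set of $u$. It shows that the conditional expectation of $\Phi$ is at most $p_{m-1}$. For each $i\ge2$, \eqref{thetaloss} gives
$$\E(\Phi\,\one_{\{i\text{ is marked}\}}\mid u_1=u)\le p_{m-1}(1-m\gamma)(\gamma-b)+\gamma(\sigma(u)+7\xi).$$
Since $\Phi\ge0$, we may add these contributions:
\begin{align*}
\E(\Phi\mid u_1=u)&\le p_{m-1}\Big((1-\gamma)^{m-1}+(m-1)(1-m\gamma)(\gamma-b)\Big)+m\gamma(\sigma(u)+7\xi)\\
&\le p_{m-1}(1-b)^{m-1}+\beta^2\sigma(u)+\frac{28mg\xi}{\beta^2}.
\end{align*}
The second line uses the convexity of $x\mapsto(1-x)^{m-1}$ and the bound $1-m\gamma\le(1-\gamma)^{m-2}$. Using \eqref{bclose} to replace $b$ by $b_0(u)$, and recalling that $\zeta\le\xi$, we obtain
$$\E(\Phi\mid u_1=u)\le p_{m-1}(1-b_0(u))^{m-1}+\beta^2\sigma(u)+20m^2\beta\,\partial(u)+44\Big(\frac{mg\xi}{\beta^2}+m\zeta^2\Big).$$
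This also holds when $p(u)<0.9$. Indeed, Lemma \ref{basic}(i) then bounds the left side by $0.915\le p_{m-1}(1-4g)^{m-1}$.

Finally, average over $u$. By \eqref{rec}, \eqref{errors}, \eqref{jensen} and $\E\partial\le\sigma$,
$$\E\Phi\le p_m+21m^2\beta\sigma+\frac{44\sigma}{10^4m^2}\le p_m+\frac{\sigma}{40m^2},$$
because $m^2\beta\le s^{-1/5}m^{-2}$ and $s$ is large. This contradicts the failure of \eqref{goal} and completes the induction.
\end{proof}

\section{Concluding remarks}\label{sec:conc}

The constant $s_0$ given by our proof is very large. Some restriction on $s$ is needed in Theorem \ref{codim}, even among even values. Let $A\subseteq\{0,1\}^n$ consist of the vectors with exactly two ones in cyclically consecutive positions, together with their complements. Fix three coordinates, no two of them consecutive. Each of the six nonconstant patterns on them is matched by exactly two vertices of $A$. Hence $\lambda(n,n-3,2)\ge3/4-o(1)$, whereas $p_3(2)=56/75<3/4$. This example does not rule out the formula in Theorem \ref{limit} for small powers of two.

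\medskip\noindent{\bf Question.}
Is $\lim_{d\to\infty}\lambda(d,j2^k)=\prod_{i>k}(1-2^{-i})$ for every $k\ge1$ and every odd $j$?

\medskip
The construction in \cite{AAG} gives the lower bound in all these cases. Theorem \ref{limit} answers the question when $j=1$ and $k$ is large. For $j>1$ our upper bound depends on the size of $s$, while the lower bound depends on the power of two dividing it.

We have not settled the conjecture of \cite{AAG} that $\lambda(d,1)$ tends to $1/e$. We note only that this limit exists. Given $A\subseteq\{0,1\}^n$, choose a coordinate so that the proportion of $d$-cubes with exactly one point of $A$, among those in which this coordinate is free, is at least $\lambda(n,d,1,A)$. Deleting the coordinate maps each such cube to a $(d-1)$-cube with exactly one point of the projection of $A$. Therefore $\lambda(d,1)\le\lambda(d-1,1)$. In particular, Baber's bound $\lambda(4,1)\le0.60254$, quoted in \cite{AAG}, holds for every $d\ge4$.

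\end{document}
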